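\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp thresholds for the circular $\beta$-ensemble]{Sharp thresholds for the Gaussian approximation of linear statistics of the circular $\beta$-ensemble}
\author{Claude}
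\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many power sums of the $n$-dimensional circular $\beta$-ensemble are jointly close to independent Gaussians. For $\beta\neq2$ and all $n$ and $d$, the first $d$ power sums are at Wasserstein distance of exact order $\min(d^2/n,d)$, and at total variation distance of exact order $\min(d^{3/2}/n,1)$, from their Gaussian limit. For $\beta=2$ the total variation distance jumps from $0$ to $1$ at $d\sim n\log\log n/\log n$. This locates the threshold in a problem of Sarnak studied by Johansson and Lambert.
\end{abstract}

\maketitle

\section{Introduction}

This note asks how many power sums of the circular $\beta$-ensemble (C$\beta$E) can be replaced simultaneously by independent Gaussians. Let $(e^{ix_1},\dots,e^{ix_n})$ be a sample of the C$\beta$E and put $p_k=\sum_{j=1}^n e^{ikx_j}$. We compare
\begin{equation}
T_d=(p_k)_{k=1}^d\qquad\text{with}\qquad G_d=(\gamma_k)_{k=1}^d,\quad \gamma_k=\sqrt{2k/\beta}\,Z_k,
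\end{equation}
where the $Z_k$ are i.i.d.\ standard complex Gaussians. Webb \cite{webb} showed that the Wasserstein-1 distance between $T_d$ and $G_d$ is $O(d^{7/2}/n)$ when $d=o(n^{2/7})$.

\medskip

We find the range of validity of this approximation in total variation for every $\beta>0$. If $\beta\ne2$, it holds exactly when $d=o(n^{2/3})$, and we obtain the order of both the total variation distance and the Wasserstein distance for all $n$ and $d$. If $\beta=2$, that is for a Haar unitary matrix (the CUE), it holds much longer and breaks down abruptly at $d\sim n\log\log n/\log n$.

\medskip

For fixed $d$ the convergence goes back to \cite{j88,diacshah,jm}; a recent proof through Verblunsky coefficients is in \cite{li}. For the CUE, superexponential rates for a single statistic were proved in \cite{j97} and sharpened in \cite{cjl}, and Wasserstein bounds with growing $d$ were proved in \cite{ds}. The closest work is that of Johansson and Lambert \cite{jl}, who take up Sarnak's question of how close $T_d$ is to $G_d$ in total variation for the CUE. They prove a superexponential bound for $d$ slightly below $\sqrt n$. For the normalized vector $(p_k/\sqrt k)_{k\le d}$ they prove a Wasserstein-2 bound $O(d^{3/2}/n)$, and they remark that it extends to all $\beta$. They leave open whether the total variation distance is small beyond $\sqrt n$, and they do not conjecture a threshold. Their remark implies the upper bound $O(d^2/n)$ in Theorem \ref{th:main} for $d\le n/2$, which we therefore do not claim as new. To our knowledge the matching lower bounds, the total variation bounds for general $\beta$, and the threshold for the CUE are new.

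\medskip

Several of our tools are borrowed. The moment estimates come from the Jack polynomial method of \cite{jm}, and the Wasserstein upper bound follows \cite{lnp,llw}. Inverting a covariance matrix in an integration by parts is standard in Malliavin calculus; see \cite{ahmp} for its use with $\beta$-ensembles on the line. Moving the particles in a complex direction is an idea of Johansson \cite{j88,j97}. The main new step is an exact Stein identity for the CUE whose error term is local in space. It rests on a commutator computation akin to the one in bosonization \cite{ml}. The lower bound for the CUE comes from showing that, beyond the threshold, a certain function of $T_d$ is abnormally large because it is correlated with the determinant of the matrix.

\medskip

In Section \ref{sec:results} we recall the definitions and state the results. Sections \ref{sec:stein} and \ref{sec:moments} set up Stein's method and the moment estimates. Section \ref{sec:general} treats general $\beta$. Sections \ref{sec:upper} and \ref{sec:lower} treat the CUE below and above the threshold.

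\section{The circular $\beta$-ensemble, the distances, and the main results}\label{sec:results}

Let $\T=\R/2\pi\Z$, and let $|y|$ be the distance from $y\in\T$ to $0$. Integrals, convolutions and the norms $\|\cdot\|_q$ on $\T$ refer to Lebesgue measure of total mass one.

\begin{definition}
For $\beta>0$, the $n$-dimensional C$\beta$E is the probability measure on $\T^n$ with density proportional to $\prod_{j<k}|e^{ix_j}-e^{ix_k}|^\beta$.
\end{definition}

\begin{definition}
For random vectors $X,Y$ in $\C^d$ we set
\[
\W_q(X,Y)=\inf(\E|X-Y|^q)^{1/q},\qquad \dTV(X,Y)=\inf\Pp(X\ne Y),
\]
where $|\cdot|$ is the Euclidean norm and the infima are over all couplings.
\end{definition}

The distances between $T_d$ and $G_d$ are nondecreasing in $d$. Our first result concerns general $\beta$.

\begin{theorem}\label{th:main}
Let $\beta\ne2$. There are constants $c,C>0$, depending only on $\beta$, such that for all $n,d\ge1$,
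\begin{align}
c\min(d^2/n,\,d)&\le \W_1(T_d,G_d)\le C\min(d^2/n,\,d),\label{eq:mainW}\\
c\min(d^{3/2}/n,\,1)&\le \dTV(T_d,G_d)\le C\min(d^{3/2}/n,\,1).\label{eq:mainTV}
\end{align}
Moreover, $\dTV(T_d,G_d)\to1$ if $n\to\infty$ and $d/n^{2/3}\to\infty$. The upper bounds also hold for $\beta=2$.
\end{theorem}

For the CUE the answer is very different.

\begin{theorem}\label{th:cue}
Let $\beta=2$, $u=n/d$ and $d_*=n\log\log n/\log n$. There is an absolute constant $C$ such that for $u\ge3$,
\begin{equation}\label{eq:cue}
\dTV(T_d,G_d)\le \sqrt d\,\exp\left(-\tfrac12u\log u+Cu\log\log u\right).
\end{equation}
For every $\epsilon>0$, as $n\to\infty$,
\begin{equation}\label{eq:cutoff}
\dTV(T_d,G_d)\to
\begin{cases}
0&\text{if } d\le(1-\epsilon)d_*,\\
1&\text{if } d\ge(1+\epsilon)d_*.
\end{cases}
\end{equation}
Furthermore, $\W_1(T_d,G_d)$ tends to $0$ if $d\le d_*/5$, and to $\infty$ if $d\ge(1+\epsilon)d_*$.
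\end{theorem}

\begin{remark}
Two points are not settled for $\beta=2$. First, although \eqref{eq:cue} gives the exact threshold, it is not the optimal rate far below it: for $d=\lfloor n^a\rfloor$ with $a<1/2$, the bound in \cite{jl} has $1-o(1)$ in place of our $\frac12$. Second, we locate the transition for $\W_1$ only up to a constant factor.
\end{remark}

Throughout, $\alpha=2/\beta$, and $c,C$ are positive constants that depend only on $\beta$ and may change from line to line. We take the $\gamma_k$ independent of $x$ unless a coupling is specified. We write $\gamma_{-k}=\overline{\gamma_k}$, and note that $p_{-k}=\overline{p_k}$ and $p_0=n$. For $t\in\C^d$ we put $t_{-k}=\overline{t_k}$, and $\partial_k$ is the Wirtinger derivative in $t_k$. Finally,
\[
I_d=\{k\in\Z:1\le|k|\le d\},\qquad B_d=\{k\in\Z:d/2<|k|\le d\}.
\]

\section{Stein's method and integration by parts}\label{sec:stein}

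We begin with the loop equation. It is the first order form of the reversibility of circular Dyson Brownian motion used in \cite{webb}. Let
\[
V_k=-i\sum_{j=1}^ne^{ikx_j}\frac{\partial}{\partial x_j},\qquad\text{so that}\qquad V_kp_l=l\,p_{k+l}.
\]
For $k\ge1$ put $Q_k=\sum_{j=1}^{k-1}p_jp_{k-j}$, $R_k=(1-1/\alpha)kp_k+Q_k/\alpha$ and $R_{-k}=\overline{R_k}$.

\begin{lemma}\label{le:loop}
For smooth $\Phi$ on $\T^n$ and $k\ne0$,
\[
\E[V_k\Phi]=-\sgn(k)\,\E\left[\left(\tfrac n\alpha p_k+R_k\right)\Phi\right].
\]
\end{lemma}

\begin{proof}
The density is absolutely continuous in each variable, so we may integrate by parts. For $k\geq1$ and $z_j=e^{ix_j}$, this produces the factor
\[
kp_k+\frac1\alpha\sum_{j\ne l}z_j^k\,\frac{z_j+z_l}{z_j-z_l}
=kp_k+\frac1{2\alpha}\sum_{j\ne l}(z_j+z_l)\frac{z_j^k-z_l^k}{z_j-z_l}
=kp_k+\frac{Q_k+(n-k)p_k}{\alpha}.
\]
For $k<0$, conjugate and use $\overline{V_k}=-V_{-k}$.
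\end{proof}

We shall replace the power sums by Gaussians one dyadic block at a time. Let $d'=\lfloor d/2\rfloor$ and
\[
T_d^\circ=(p_1,\dots,p_{d'},\gamma_{d'+1},\dots,\gamma_d),\qquad \varepsilon_d=\dTV(T_d,T_d^\circ),\qquad\varepsilon_0=0.
\]
Since $\dTV(T_d^\circ,G_d)=\dTV(T_{d'},G_{d'})$, we have
\begin{equation}\label{eq:dyadic}
\dTV(T_d,G_d)\le\sum_{j\ge0}\varepsilon_{\lfloor d/2^j\rfloor}.
\end{equation}
For $F:\C^d\to[0,1]$ let $F^\circ(t)=\E F(t_1,\dots,t_{d'},\gamma_{d'+1},\dots,\gamma_d)$. Then $\varepsilon_d$ is the supremum of $\E(F-F^\circ)(T_d)$ over smooth $F:\C^d\to[0,1]$ with bounded derivatives.

\begin{lemma}\label{le:stein}
For such $F$ there are smooth functions $F_k$, $k\in B_d$, with
\[
F-F^\circ=\sum_{k\in B_d}\left(t_{-k}F_k-\alpha|k|\,\partial_kF_k\right),\qquad \sum_{k\in B_d}|F_k|^2\le \frac Cd .
\]
The partial derivatives of order $j$ of $F_k$ are bounded by the supremum of those of order $j+1$ of $F$.
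\end{lemma}

\begin{proof}
Let $F^{(s)}(t)$ be the expectation of $F$ when $t_k$ is replaced by $e^{-s}t_k+\sqrt{1-e^{-2s}}\,\gamma_k$ for $d'<k\le d$. This Ornstein--Uhlenbeck semigroup has generator $\sum_{k\in B_d}(\alpha|k|\partial_k-t_{-k})\partial_{-k}$. Hence $F_k=\int_0^\infty\partial_{-k}F^{(s)}ds$ satisfies the identity and the bound on derivatives. Gaussian integration by parts and Bessel's inequality give
\[
\sum_{k\in B_d}|\partial_{-k}F^{(s)}|^2\le\frac{2}{\alpha d}\,\frac{e^{-2s}}{1-e^{-2s}},
\]
and the square root of the right side is integrable in $s$.
\end{proof}

\section{Moment estimates of power sums}\label{sec:moments}

Consider polynomials in $p_1,p_2,\dots$ (without conjugates), graded by $\deg p_k=k$, with the inner product $\langle Q,Q'\rangle=\E[Q(\gamma)\overline{Q'(\gamma)}]$ and the norm $\|Q\|_\gamma$. Distinct monomials are orthogonal. We use the following fact; see \cite[Ch.~VI, \S10]{mac} or \cite[Lemma 4.2]{jm}. The Jack polynomials $J_\lambda$ with parameter $\alpha$ and $|\lambda|=K$ form an orthogonal basis of the homogeneous polynomials of degree $K$. They are also orthogonal under the C$\beta$E. One has $\E|J_\lambda|^2=0$ if $\lambda$ has more than $n$ parts, and otherwise
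\begin{equation}\label{eq:jack}
\E|J_\lambda|^2=\|J_\lambda\|_\gamma^2\prod_{(i,j)\in\lambda}\left(1+\frac{1-\alpha}{n+j\alpha-i}\right).
\end{equation}

\begin{lemma}\label{le:moments}
If $Q,Q'$ are homogeneous of degree $K\le n/2$, then
\[
\left|\E[Q\overline{Q'}]-\left(1+(1-\alpha)\tfrac Kn\right)\langle Q,Q'\rangle\right|\le C\frac{K^2}{n^2}\|Q\|_\gamma\|Q'\|_\gamma .
\]
Every $Q$ of degree at most $n/2$ satisfies $\E|Q|^2\le C\|Q\|_\gamma^2$. If $\beta=2$, then $\E|Q|^2\le\|Q\|_\gamma^2$ in all degrees.
\end{lemma}

\begin{proof}
For $K\le n/2$, each of the $K$ factors in \eqref{eq:jack} is $1+(1-\alpha)/n+O(K/n^2)$. So their product is $1+(1-\alpha)K/n+O(K^2/n^2)$, and the first claim follows by expanding in the Jack basis. For $\beta=2$ the product is $1$. Finally, different degrees are orthogonal by rotation invariance.
\end{proof}

\begin{corollary}\label{cor:moments}
\begin{enumerate}
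\item[(a)] $\E|R_k|^2\le Ck^3$ for $1\le k\le n/2$, and $\E|T_d|^4\le Cd^4$ for $d\le n/4$.
\item[(b)] Let $\psi=\sum_{k=1}^Dc_kp_k$ with $|c_k|\le1$. Then $\E|\psi|^4\le CD^4$ for $D\le n/4$. If $\beta=2$, then $\E|\psi|^{2q}\le q!\,D^{2q}$ for all integers $D,q\ge1$.
\item[(c)] $\E|T_d|^2\le Cd\min(d,n)$ for all $n$ and $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), apply Lemma \ref{le:moments} to $R_k$, $p_kp_l$ and $\psi^q$. It remains to prove (c) for $d>n/4$. Let $N=\lceil n/4\rceil$, and let
\[
K_N(y)=\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)e^{iky}=\frac{\sin^2(Ny/2)}{N\sin^2(y/2)}
\]
be the Fej\'er kernel. For every $k_0\in\Z$,
\[
\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)|p_{k_0+k}|^2=\sum_{j,l}e^{ik_0(x_j-x_l)}K_N(x_j-x_l)\le\sum_{|k|<N}|p_k|^2 .
\]
The right side has expectation at most $Cn^2$. Now cover $\{1,\dots,d\}$ by $O(d/n)$ windows $|k-k_0|\le N/2$.
\end{proof}

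\section{Proof of Theorem \ref{th:main}}\label{sec:general}

\subsection{The upper bound in Wasserstein distance}
For $d>n/4$ we use $\W_1\le\E|T_d|+\E|G_d|\le Cd$. For $d\le n/4$ we show that
\begin{equation}\label{eq:W2}
\W_2(T_d,G_d)\le Cd^2/n .
\end{equation}
Let $\sigma_s=\sqrt{1-e^{-2s}}$ and $X_s=e^{-s}T_d+\sigma_sG_d$. The law of $X_s$ solves the continuity equation with velocity $v_s=\E[\dot X_s\,|\,X_s]$. Hence $\W_2(T_d,G_d)\le\int_0^\infty(\E|v_s|^2)^{1/2}ds$; see \cite[Theorem 8.3.1]{ags}.

Apply Lemma \ref{le:loop} to $\Phi=\phi(X_s)$, for a test function $\phi$, and use
$\E[\gamma_{-l}\phi(X_s)]=\alpha|l|\sigma_s\E[\partial_l\phi(X_s)]$.
The term of $V_k\Phi$ containing $p_0=n$ cancels the Gaussian part of $\dot X_s$. What remains is
\[
(v_s)_k=\frac1n\,\E\Big[\alpha e^{-s}R_k+\frac{e^{-2s}}{\sigma_s}\sum_{l\in I_d\setminus\{-k\}}\sgn(l)\,p_{k+l}\gamma_{-l}\ \Big|\ X_s\Big].
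\]
The sum over $l$ has second moment $\sum_l\alpha|l|\,\E|p_{k+l}|^2\le Cd^3$, and $\E|R_k|^2\le Cd^3$. Thus $(\E|v_s|^2)^{1/2}\le Cd^2e^{-s}/(n\sigma_s)$, which gives \eqref{eq:W2}.

\subsection{The upper bound in total variation}
We may assume that $\delta=d^{3/2}/n\le1/8$. By \eqref{eq:dyadic} it suffices to prove $\varepsilon_d\le C\delta$.

Let $\mathcal T=(p_{k-l}/n)_{k,l\in I_d}$ and $\rho=4d|T_{2d}|^2/n^2$. Then $\|\mathcal T-\mathrm{Id}\|_{\mathrm{HS}}^2\le\rho$ and $\E\rho\le C\delta^2$. Put $\chi=\chi_0(\rho)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Then $\Pp(\chi\ne1)\le C\delta^2$. On the support of $\chi$ the matrix $A=\mathcal T^{-1}$ exists, with $\|A\|_{\mathrm{op}}\le2$ and $\|A-\mathrm{Id}\|_{\mathrm{HS}}\le1$.

For a smooth function $\Phi$ of $T_d$ we have $V_{-l}\Phi=n\sum_k\mathcal T_{kl}\,k\,\partial_k\Phi$, and hence $nk\,\partial_k\Phi=\sum_lA_{lk}V_{-l}\Phi$. Lemma \ref{le:loop}, applied to $\chi A_{lk}\Phi$, gives
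\begin{equation}\label{eq:ibp}
\E\left[\chi\left(\alpha k\,\partial_k\Phi-\sgn(k)p_{-k}\Phi\right)\right]=\E[\Phi\,\mathcal E_k].
\end{equation}
Here, with the row vectors $y=(\sgn(l)p_{-l})_{l}$ and $\tilde R=(\sgn(l)R_{-l})_l$,
\[
\mathcal E=\Big(\chi\,y(\mathrm{Id}-\mathcal T)+\frac\alpha n\chi\tilde R-\frac\alpha n(V_{-l}\chi)_l+\frac\alpha n\chi z\Big)A,
\qquad z_b=\frac1n\sum_{l,a\in I_d}A_{la}(a-b)p_{a-b-l}.
\]
We claim that $\E|\mathcal E|\le Cd^2/n$, and we check the four terms in turn.

The entries of $n\,y(\mathcal T-\mathrm{Id})$ are Fourier coefficients of the product of $\sum_{l\in I_d}y_le^{ilx}$ and $\sum_{j\in I_{2d}}p_{-j}e^{ijx}$. By Parseval's identity and Corollary \ref{cor:moments}(b), $\E|y(\mathcal T-\mathrm{Id})|^2\le Cd^4/n^2$. Next, $\E|\tilde R|^2\le Cd^4$.

For the third term, $V_{-l}\rho=4dn^{-2}\sum_{a\in I_{2d}}a\,p_{a-l}p_{-a}$. Separating the term $a=l$, we get
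\[
\E\left|(V_{-l}\chi)_l\right|\le C\,\E\Big[\frac{d^2}n|T_d|+\frac{d^{5/2}}{n^2}|T_{3d}|^2\Big]\le Cd^{3/2}(\delta+\delta^2).
\]
In $z_b$, the terms with $a=b+l$ add up to $\sum_ll\,A_{l,l+b}$. As a vector in $b\in I_d$ this has norm at most $Cd^{3/2}\|A-\mathrm{Id}\|_{\mathrm{HS}}$. The other terms contribute at most $C(d/n)\|A\|_{\mathrm{HS}}\sqrt d\,|T_{3d}|\le Cd^2|T_{3d}|/n$ to each $z_b$. Hence $\E[\chi|z|]\le Cd^{3/2}+Cd^2\delta$, and the claim follows.

Finally, take $\Phi=F_k$ from Lemma \ref{le:stein} in \eqref{eq:ibp} and sum over $k\in B_d$. This gives
\[
|\E(F-F^\circ)(T_d)|\le\Pp(\chi\ne1)+Cd^{-1/2}\,\E|\mathcal E|\le C\delta .
\]

\subsection{The lower bounds}
Now $\alpha\ne1$. Let $f(t)=|t|^2$ and $f_0=\E f(G_d)$. By Lemma \ref{le:moments}, for $d\le n/4$,
\[
\E f(T_d)-f_0=\frac{\alpha(1-\alpha)}{n}\sum_{k\le d}k^2+O(d^4/n^2).
\]
So there is $c_0>0$ such that
\begin{equation}\label{eq:shift}
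|\E f(T_d)-f_0|\ge cd^3/n\qquad\text{for }d\le c_0n .
\end{equation}
Assume $d\le c_0n$ and take a coupling that attains \eqref{eq:W2}. For an interval $\mathcal I$, let $f_{\mathcal I}$ be $f$ followed by the projection onto $\mathcal I$. Let $\mathcal A$ be the event that $f(T_d)$ or $f(G_d)$ lies outside $\mathcal I$. By H\"older's inequality,
\[
\E\left|(f-f_{\mathcal I})(T_d)-(f-f_{\mathcal I})(G_d)\right|\le\E\left[|T_d-G_d|(|T_d|+|G_d|)\one_{\mathcal A}\right]\le C\frac{d^3}n\Pp(\mathcal A)^{1/4}.
\]
Hence there is $c_1>0$ such that $\Pp(\mathcal A)\le c_1$ implies $|\E f_{\mathcal I}(T_d)-\E f_{\mathcal I}(G_d)|\ge cd^3/n$.

Let $L$ be a large constant. For $\mathcal I=[0,L^2d^2]$ we have $\Pp(\mathcal A)\le C/L^2$, and $f_{\mathcal I}$ is $2Ld$-Lipschitz. Thus $\W_1\ge cd^2/n$. For $\mathcal I=[f_0-Ld^{3/2},f_0+Ld^{3/2}]$ we have $\Pp(\mathcal A)\le C/L^2+\dTV$, because $\operatorname{Var}f(G_d)\le Cd^3$. The oscillation of $f_{\mathcal I}$ is at most $2Ld^{3/2}$. Thus either $\dTV\ge c_1/2$ or $\dTV\ge cd^{3/2}/n$.

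For $d>c_0n$, monotonicity in $d$ gives $\dTV\ge c$ and $\W_1\ge cn$. (If $c_0n<1$, use instead that $|p_1|\le n$ while $\gamma_1$ is unbounded.) Also $\W_1\ge\E|G_d|-\E|T_d|\ge cd-C\sqrt{nd}$ by Corollary \ref{cor:moments}(c). This completes the proof of \eqref{eq:mainW} and \eqref{eq:mainTV}.

\subsection{Beyond $n^{2/3}$}
By monotonicity we may assume $d\le n^{3/4}$. Let $k\ne l$ lie in $\{1,\dots,d\}$, and put $c_k=k+(n-k)/\alpha\ge cn$. Lemma \ref{le:loop}, with $\Phi=p_{-k}$ and with $\Phi=p_{-k}|p_l|^2$, gives
\begin{align*}
c_k\E|p_k|^2&=kn-\alpha^{-1}\E[Q_k\overline{p_k}],\\
c_k\E|p_kp_l|^2&=kn\,\E|p_l|^2-\alpha^{-1}\E[Q_kp_l\overline{p_kp_l}]-l\,\E[p_{k+l}\overline{p_kp_l}]+l\,\E[p_lp_{k-l}\overline{p_k}].
\end{align*}
Each error term has the form $\E[Q\overline{Q'}]$ with $\langle Q,Q'\rangle=0$, since the monomials in $Q$ and $Q'$ have different numbers of factors. By Lemma \ref{le:moments}, the errors are $O(d^4/n^2)$ in the first line and $O(d^5/n^2)$ in the second. Therefore $\operatorname{Cov}(|p_k|^2,|p_l|^2)=O(d^5/n^3)$, and
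\[
\operatorname{Var}f(T_d)\le C(d^3+d^7/n^3)=o(d^6/n^2).
\]
The same bound holds for $f(G_d)$. By \eqref{eq:shift} and Chebyshev's inequality, $\dTV(T_d,G_d)\to1$. Theorem \ref{th:main} is proved.

\section{Proof of Theorem \ref{th:cue}: below the threshold}\label{sec:upper}

From now on $\beta=2$. We may assume that $u$ exceeds a large absolute constant and that $n\le u^u$, since otherwise the right side of \eqref{eq:cue} exceeds $1$ for suitable $C$. Put
\[
M=\sqrt u\log u,\qquad r=\sqrt u/\log u .
\]
We call a quantity \emph{negligible} if it is $O(e^{-cM^2})$, uniformly in all parameters. A negligible quantity stays negligible when multiplied by $u^{O(u)}$, and in particular by a fixed power of $n$.

We first show that expectations of translates of a function of $T_d$ are almost analytic in the translation. We then write the error in Stein's identity as an oscillatory integral of such expectations.

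\subsection{Translating the power sums}
Let $H$ be the Fourier multiplier $-i\sgn(k)$, that is, principal value convolution with $\cot(y/2)$. For a trigonometric polynomial $g$ let
\[
\mathcal B_g(y,y')=\tfrac12\left(g(y)-g(y')\right)\cot\tfrac{y-y'}2,\qquad \mathcal B_g(y,y)=g'(y).
\]
This is a trigonometric polynomial of degree at most $\deg g$ in each variable. For $N<N'$, the de la Vall\'ee Poussin kernel $\Pi_{N,N'}=(N'K_{N'}-NK_N)/(N'-N)$ has degree less than $N'$. Its Fourier coefficients lie in $[0,1]$ and equal $1$ for $|k|\le N$, and $\|\Pi_{N,N'}\|_1\le(N'+N)/(N'-N)$. We write $\Pi_N=\Pi_{N,2N}$.

Let $D=204d$. For $z\in\C^n$ define
\[
\rho_z(y)=\sum_j\Pi_D(y-z_j),\qquad h(z)=\frac1d\max\left(\|\rho_z-n\|_\infty,\|H\rho_z\|_\infty\right).
\]
Let $\G=\{x\in\T^n:h(x)\le M\}$ and $\G'=\{x\in\T^n:h(x)\le M/2\}$. For real $x$, the functions $\rho_x-n$ and $H\rho_x$ are twice the real and imaginary parts of $\zeta(y)=\sum_{k\ge1}\widehat{\Pi_D}(k)p_{-k}e^{iky}$. By Corollary \ref{cor:moments}(b), $\E\exp(|\zeta(y)|^2/8D^2)\le2$. By Bernstein's inequality, $\|\zeta\|_\infty$ is at most twice the maximum of $|\zeta|$ over $Cd$ equally spaced points. Hence $\Pp(x\notin\G')$ is negligible.

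For $x\in\G$ we have $\sum_jK_d(y-x_j)=K_d*\rho_x(y)\le2n$, so
\begin{equation}\label{eq:count}
\text{every arc of length $1/d$ contains at most $Cu$ of the $x_j$.}
\end{equation}
Suppose also that $|z_j-x_j|\le1/d$ for all $j$. Then $|\Pi_D(z_j-y)|\le Cd(1+d|x_j-y|)^{-2}$. A trigonometric polynomial $g$ of degree at most $D$ equals $\Pi_D*g$, and so
\begin{equation}\label{eq:sieve}
\max_j|g(z_j)|\le Cd\|g\|_1,\qquad\sum_j|g(z_j)|\le Cn\|g\|_1 .
\end{equation}

Let $\mathcal F=\{-\lfloor n/2\rfloor,\dots,\lceil n/2\rceil-1\}$ and $\Delta(x)=\det(e^{ikx_j})_{k\in\mathcal F,\,j\le n}$. The CUE has density $|\Delta|^2/n!$. For $a,b\in\T$ define the complex measure
\[
\Lambda_{a,b}(\Phi)=\frac1{(n-1)!}\int_{\T^{n-1}}\Phi(a,x')\,\Delta(a,x')\overline{\Delta(b,x')}\,dx',
\]
and let $|\Lambda_{a,b}|$ be its total variation measure. By rotation invariance $\Lambda_{a,a}(1)=n$. For symmetric $\Phi\geq 0$,
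\begin{equation}\label{eq:palm}
|\Lambda_{a,b}|(\Phi)\le\left(n\Lambda_{a,a}(\Phi^2)\right)^{1/2},\qquad\int\varphi(a)\Lambda_{a,a}(\Phi)\,da=\E\Big[\Phi\sum_j\varphi(x_j)\Big].
\end{equation}
As $\G'$ is rotation invariant, its complement has $|\Lambda_{a,b}|$-measure at most $n\Pp(x\notin\G')^{1/2}$, which is negligible.

Let $\mathcal P$ be the space of complex trigonometric polynomials of degree at most $2d$, with the norm $\|\eta\|=d\|\eta\|_1$. For real $\eta\in\mathcal P$ put
\[
\theta(\eta)=\Big(ik\int\eta(y)e^{iky}dy\Big)_{k=1}^d\in\C^d .
\]

\begin{lemma}\label{le:flow}
Let $\Lambda$ be $\E$ or one of the $\Lambda_{a,b}$. There are functions $J_\eta(x)$, defined for $x\in\G$ and $\eta\in\mathcal P$ with $\|\eta\|\le r$, that are holomorphic in $\eta$ and satisfy $J_0=1$ and $|J_\eta|\le e^{Cu}$, with the following property. For real $\eta$ and measurable $F$ with $|F|\le1$, the difference
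\[
\Lambda\big(F(T_d+\theta(\eta))\big)-\Lambda\big(\one_{\G}F(T_d)J_\eta\big)
\]
is negligible.
\end{lemma}

\begin{proof}
Since $\E=n^{-1}\int\Lambda_{a,a}\,da$, it suffices to treat $\Lambda_{a,b}$. We construct a flow that translates $T_d$ and fixes the points $a$ and $b$.

\emph{The vector field.} With $N=100d$, let
\[
\varpi=\left(1-K_N(\cdot-a)/N\right)\left(1-K_N(\cdot-b)/N\right).
\]
Then $0\le\varpi\le1$, $\deg\varpi\le200d$ and $\|1-\varpi\|_1\le1/(50d)$, and $\varpi$ vanishes to second order at $a$ and at $b$. Let $\Omega$ be the set of $z\in\C^n$ with $z_1=a$ and $h(z)\le2M$ that lie coordinatewise within $1/d$ of a point of $\G$. For $z\in\Omega$ define an operator on $\mathcal P$ by
\[
\mathcal S_zv=\Pi_d*\big((\varpi\rho_z/n-1)v\big).
\]
Since $\|v\|_\infty\le5d\|v\|_1$ on $\mathcal P$, its norm is at most $3(2M/u+1/10)\le1/2$. Put
\[
g=g_z=-\frac{\varpi}n\,(1+\mathcal S_z)^{-1}\eta .
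\]
This is holomorphic in $(z,\eta)$ and real for real $(z,\eta)$. It has degree at most $202d$, and $\|g\|_1\le2\|\eta\|/(nd)$. By construction,
\begin{equation}\label{eq:transl}
\sum_jg(z_j)e^{ikz_j}=\int g\rho_ze^{iky}dy=-\int\eta\,e^{iky}dy\qquad(|k|\le d).
\end{equation}

\emph{The flow.} Solve $\dot z_j=g_z(z_j)$ with $z(0)=x\in\G$ and $x_1=a$. While $z\in\Omega$, \eqref{eq:sieve} gives $|\dot z_j|\le C\|\eta\|/n$ and $\sum_j|\dot z_j|\le C\|\eta\|/d$. The functions $\Pi_D'$ and $H\Pi_D'$ are $O(d^2)$ in the strip $|\operatorname{Im}y|\le1/d$, so $h(z)$ changes at rate at most $C\|\eta\|$. As $r=o(M)$ and $r=o(u)$, the solution stays in $\Omega$ up to time $1$, and $|h(z(1))-h(x)|\le M/2$. It is holomorphic in $\eta$.

For real $\eta$, the map $x\mapsto z(1)$ is an injective local diffeomorphism in the variables $x_2,\dots,x_n$, and it translates $T_d$ by $-\theta(\eta)$, by \eqref{eq:transl}. Running the flow backwards shows that the image of $\G\cap\{x_1=a\}$ contains $\G'\cap\{x_1=a\}$.

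\emph{The Jacobian.} The density of $\Lambda_{a,b}$ is a constant multiple of
\[
w=\prod_{2\le j<l}\sin^2\frac{z_j-z_l}2\ \prod_{j\ge2}\sin\frac{z_j-a}2\sin\frac{z_j-b}2 .
\]
Write $\tilde z=(b,z_2,\dots,z_n)$. Using $g(a)=g(b)=\mathcal B_g(a,b)=0$, we find
\[
\sum_{j\ge2}\frac{\partial}{\partial z_j}\big(w\,g_z(z_j)\big)=w\,\mathfrak d(z),\qquad
\mathfrak d(z)=\sum_{j,l=1}^n\mathcal B_g(z_j,\tilde z_l)+\sum_{j\ge2}\frac{\partial g_z}{\partial z_j}(z_j).
\]
The first sum equals $\frac12\int g\,(\rho_zH\rho_{\tilde z}+\rho_{\tilde z}H\rho_z)$. Since $\rho_{\tilde z}-\rho_z$ and its conjugate function are $O(d)$, this is at most $C\|g\|_1\,n\,Md\le CM\|\eta\|$. For the second sum, differentiating the definition of $g_z$ gives
\[
\frac{\partial g_z}{\partial z_j}=\frac\varpi n(1+\mathcal S_z)^{-1}\Big[g(z_j)\Pi_d'(\cdot-z_j)-g'(z_j)\Pi_d(\cdot-z_j)\Big].
\]
This has $L^1$ norm at most $C(d|g(z_j)|+|g'(z_j)|)/n$. By \eqref{eq:sieve} and Bernstein's inequality, the second sum is at most $Cd^2\|g\|_1\le C\|\eta\|$.

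Thus $J_\eta(x)=\exp\int_0^1\mathfrak d(z(s))\,ds$ is holomorphic in $\eta$ and bounded by $e^{CMr}=e^{Cu}$. For real $\eta$, Liouville's formula shows that $\Lambda_{a,b}(\one_\G F(T_d)J_\eta)$ is the $\Lambda_{a,b}$-integral of $F(T_d+\theta(\eta))$ over the image of $\G\cap\{x_1=a\}$. The complement of this image has negligible $|\Lambda_{a,b}|$-measure.
\end{proof}

\subsection{An exact Stein identity}
Put $\lambda=1/\log u$, $q=\lceil M^2\rceil$, $N=\lfloor\lambda n/q\rfloor+1$ and $\ell=e\pi/N$. The window $\omega=(K_N/N)^q$ has degree $\nu\le\lambda n$, and
\begin{equation}\label{eq:window}
\omega(0)=1,\qquad0\le\omega(y)\le\min\Big(1,\Big(\frac{\ell}{e|y|}\Big)^{2q}\Big),\qquad d\ell\le C\log^3u .
\end{equation}
With $n_1=\lfloor n/2\rfloor-1-\nu$, define for $b\in\T$ the real measure
\[
\sigma_b(dy)=\delta_b(dy)-\omega(y-b)\sum_{|k|\le n_1}e^{ik(y-b)}\,dy .
\]
The operator $(Q\varphi)(b)=\int\varphi\,d\sigma_b$ is a Fourier multiplier. Its symbol is $1$ outside $\mathcal F$ and $0$ for $|k|\le n_1-\nu$. Also
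\begin{equation}\label{eq:sigma}
|\sigma_b|(\T)\le1+\frac nN\le u^2,\qquad\int_{|y-b|>\ell}\Big(\frac{|y-b|}\ell\Big)^j|\sigma_b|(dy)\le ne^{-2q}\quad(0\le j\le2q).
\end{equation}

With $d_1=\lceil(1+\lambda)d\rceil$, define real elements of $\mathcal P$ by
\[
\eta_y(\cdot)=\sum_{k\ne0}\widehat{\Pi_{d,d_1}}(k)\frac{e^{ik(y-\cdot)}}{ik},\qquad\xi_{y,y'}=\tfrac12(\eta_y-\eta_{y'})\cot\tfrac{y-y'}2 .
\]
As functions of $y$ and of $y'$, they are trigonometric polynomials of degree at most $(1+\lambda)d$. Since $\partial_y\eta_y=\Pi_{d,d_1}(y-\cdot)-1$,
\begin{equation}\label{eq:eta}
\|\eta_y-\eta_{y'}\|\le Cd|y-y'|\log u,\qquad\|\xi_{y,y'}\|\le Cd\log u .
\end{equation}
If $f$ has mean zero and degree at most $d$, then $\int\eta_yf'=f(y)$ and $\int\xi_{y,y'}f'=\mathcal B_f(y,y')$. We write $\nabla_\theta$ for the derivative in the direction $\theta\in\C^d=\R^{2d}$.

\begin{lemma}\label{le:identity}
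Let $F_k$, $k\in B_d$, be smooth functions on $\C^d$, and put $F^y=\sum_{k\in B_d}i\sgn(k)e^{-iky}F_k$. Then
\[
\sum_{k\in B_d}\E\left[p_{-k}F_k(T_d)-|k|\partial_kF_k(T_d)\right]=\int_0^1\!\!\int\Big(\mathcal R_{b,b,s}(\E)-\int\mathcal R_{a,b,s}(\Lambda_{a,b})\,da\Big)db\,ds,
\]
where
\[
\mathcal R_{a,b,s}(\Lambda)=\iint\omega(y-y')\,\Lambda\Big[\nabla_{\theta(\xi_{y,y'})}F^y\big(T_d+\theta(\eta_b-(1-s)\eta_y-s\eta_{y'})\big)\Big]\sigma_b(dy)\,\sigma_a(dy').
\]
\end{lemma}

\begin{proof}
Both sides are linear and depend only on the $C^1$ restrictions of the $F_k$ to a compact set. So we may assume that a single $F_k=F$ is nonzero and that $F(t)=\exp\sum_{l\in I_d}\hat f(l)t_l$, where $f$ is a purely imaginary trigonometric polynomial with mean zero and degree at most $d$. Then $F(T_d)=\prod_je^{f(x_j)}$ and $F(t+\theta(\eta))=F(t)\exp\int\eta f'$.

Let $P$ be the projection of $L^2(\T)$ onto the frequencies in $\mathcal F$, and identify functions with multiplication operators. Let $\mathcal D$ be the determinant of $Pe^fP$ on the range of $P$. Let $\mathcal C$ be its adjugate, extended by zero, so that $\mathcal Ce^fP=Pe^f\mathcal C=\mathcal DP$. Andr\'eief's identity, applied to the determinant and to its cofactors, gives
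\begin{equation}\label{eq:andreief}
\mathcal D=\E F(T_d),\qquad e^{f(a)}\mathcal C(a,b)=\Lambda_{a,b}(F(T_d)),\qquad\tr(\mathcal Cge^f)=\E\Big[F(T_d)\sum_jg(x_j)\Big].
\end{equation}
Here $\mathcal C(a,b)$ is the kernel of $\mathcal C$, and the last formula follows from the first by differentiating in $f$. The operator $\mathcal K=\mathcal De^f-e^f\mathcal Ce^f$ satisfies $P\mathcal K=\mathcal KP=0$. Hence $\mathcal K=Q\mathcal KQ$.

Let $H_\omega$ be principal value convolution with $\omega(y)\cot(y/2)$. Its symbol equals $-i\sgn(l)$ for $|l|>\nu$. Put $X=\frac12e^{-iky}H_\omega$ and $g=i\sgn(k)e^{-iky}$. Both operators send the frequency $l$ to $l-k$. If $l\in\mathcal F$ and $l-k\notin\mathcal F$, then $|l|>\nu$ and $\sgn l=-\sgn k$. If $l\notin\mathcal F$ and $l-k\in\mathcal F$, then $|l|>\nu$ and $\sgn l=\sgn k$. Therefore
\[
(1-P)(X-g/2)P=0,\qquad P(X+g/2)(1-P)=0 .
\]
It follows that $\tr(\mathcal Ce^f(X-g/2))=\mathcal D\tr(P(X-g/2)P)=0$, and likewise $\tr(\mathcal C(X+g/2)e^f)=0$. Subtracting, we obtain
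\[
\tr(\mathcal Cge^f)=\tr(\mathcal C[e^f,X]).
\]

Now $[e^f,X]=\int_0^1e^{sf}Be^{(1-s)f}ds$, where $B=[f,X]$ is the finite rank operator with kernel $e^{-iky}\omega(y-y')\mathcal B_f(y,y')$. By the definition of $\mathcal K$,
\[
\tr\big(\mathcal Ce^{sf}Be^{(1-s)f}\big)=\mathcal D\tr B-\tr\big(\mathcal K\,Qe^{-(1-s)f}Be^{-sf}Q\big).
\]
Since $\tr B=\int e^{-iky}f'=ik\hat f(k)$ and $\partial_kF=\hat f(k)F$, we arrive at
\[
\E\left[p_{-k}F(T_d)-|k|\partial_kF(T_d)\right]=i\sgn(k)\int_0^1\tr(\mathcal KO_s)\,ds,
\]
where $O_s=Qe^{-(1-s)f}Be^{-sf}Q$. By \eqref{eq:andreief},
\[
\tr(\mathcal KO_s)=\int\E[F(T_d)]\,e^{f(b)}O_s(b,b)\,db-\iint\Lambda_{a,b}(F(T_d))\,e^{f(b)}O_s(b,a)\,da\,db,
\]
and
\[
e^{f(b)}O_s(b,a)=\iint e^{-iky}\omega(y-y')\mathcal B_f(y,y')\,e^{f(b)-(1-s)f(y)-sf(y')}\sigma_b(dy)\,\sigma_a(dy').
\]
Multiplying $F$ by the last exponential translates its argument by $\theta(\eta_b-(1-s)\eta_y-s\eta_{y'})$. Multiplying it by $\mathcal B_f(y,y')$ differentiates it in the direction $\theta(\xi_{y,y'})$. This is the claimed identity.
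\end{proof}

\subsection{Estimating the error term}

\begin{lemma}\label{le:error}
Let $F:\C^d\to[0,1]$ be smooth with bounded derivatives, those of order at most $3$ being $u^{O(u)}$. Then
\[
|\E(F-F^\circ)(T_d)|\le\sqrt d\,\exp\left(-\tfrac12u\log u+Cu\log\log u\right).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:identity} to the functions $F_k$ of Lemma \ref{le:stein}. The function $F^y$ and its derivatives of order at most $2$ are $u^{O(u)}$. Fix $a,b,s$, and let $\Lambda$ be $\E$ or $\Lambda_{a,b}$. By \eqref{eq:sigma}, up to a negligible error we may restrict the integral defining $\mathcal R_{a,b,s}(\Lambda)$ to
\[
\mathcal N=\{(y,y'):|y-b|\le\ell,\ |y'-a|\le\ell\}.
\]
If $|a-b|>3\ell$, then $\omega(y-y')\le e^{-2q}$ on $\mathcal N$, and the whole term is negligible. So assume $|a-b|\le3\ell$.

Put $\eta^1=(1-s)(\eta_b-\eta_y)$, $\eta^2=s(\eta_b-\eta_{y'})$ and $\xi=\xi_{y,y'}$. By \eqref{eq:window} and \eqref{eq:eta}, with $L=C\log^4u$, we have for all $y,y'\in\T$
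\[
\|\eta^1\|\le L\max(1,|y-b|/\ell),\qquad\|\eta^2\|\le L\max(1,|y'-a|/\ell).
\]
Let $\Psi_y(\eta)=\Lambda(\one_\G F^y(T_d)J_\eta)$. By Lemma \ref{le:flow}, $\Lambda(F^y(T_d+\theta(\eta)))-\Psi_y(\eta)$ is negligible for real $\eta$ with $\|\eta\|\le r$. For $\|\eta\|\le r/2$, its second derivative in the direction $\xi$ is $u^{O(u)}$; for $\Psi_y$ this is Cauchy's estimate. Compare the first derivative with a difference quotient whose step is the square root of the negligible bound. This shows that the first derivative in the direction $\xi$ is negligible for $\|\eta\|\le r/4$. Hence, on $\mathcal N$ and up to a negligible error, the factor $\Lambda[\cdots]$ in $\mathcal R_{a,b,s}(\Lambda)$ equals
\[
\Psi_y'(\eta^1+\eta^2)\,\xi=\sum_{j,k\ge0}\Gamma_{jk}(y,y').
\]
Here $\Gamma_{jk}$ is the coefficient of $z_1^jz_2^kz_3$ in the Taylor series of $\Psi_y(z_1\eta^1+z_2\eta^2+z_3\xi)$ at $0$.

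These coefficients are defined for all $y,y'\in\T$. With $R=r/(3L)$, Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
|\Gamma_{jk}|\le e^{Cu}d\ |\Lambda|\big(\one_\G|F^y(T_d)|\big)\,R^{-j-k}\max\Big(1,\frac{|y-b|}\ell\Big)^j\max\Big(1,\frac{|y'-a|}\ell\Big)^k .
\end{equation}
By multilinearity, $\omega(y-y')\Gamma_{jk}(y,y')$ is a trigonometric polynomial of degree at most $\nu+(j+2)(1+\lambda)d$ in $y$, and at most $\nu+(k+1)(1+\lambda)d$ in $y'$. Let $m=\lfloor(\frac12-5\lambda)u\rfloor$. Then $\nu+(m+1)(1+\lambda)d\le n_1-\nu$.

So if $j<m$, the integral of $\omega\Gamma_{jk}$ against $\sigma_b(dy)$ over all of $\T$ vanishes. Its integral over $|y-b|\le\ell$ is then minus its integral over $|y-b|>\ell$. By \eqref{eq:sigma} and \eqref{eq:cauchy}, this is $R^{-j-k}$ times a negligible quantity when $|y'-a|\le\ell$. The same argument in $y'$ applies if $k<m$. Only the terms with $j,k\ge m$ remain. Putting $F_b^*=\sup_{|y-b|\le\ell}|F^y(T_d)|$, we conclude that
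\[
|\mathcal R_{a,b,s}(\Lambda)|\le e^{Cu}d\,R^{-2m}\,|\Lambda|(\one_\G F_b^*)+\text{negligible}.
\]

It remains to integrate in $a$ and $b$. By \eqref{eq:palm}, the Cauchy--Schwarz inequality and \eqref{eq:count},
\[
\int_{|a-b|\le3\ell}|\Lambda_{a,b}|(\one_\G F_b^*)\,da\le\left(n\ell\cdot Cu(1+d\ell)\,\E(F_b^*)^2\right)^{1/2}\le u^2\left(\E(F_b^*)^2\right)^{1/2}.
\]
Bound $F_b^*$ by $|F^b|$ plus the variation of $y\mapsto F^y$ on $|y-b|\le\ell$, and use Parseval's identity. This gives
\[
\int(F_b^*)^2\,db\le C(1+d\ell)^2\sum_k|F_k(T_d)|^2\le u/d .
\]
Therefore $|\E(F-F^\circ)(T_d)|\le e^{Cu}\sqrt d\,R^{-2m}$ up to a negligible error. Finally, $R\geq c\sqrt u/\log^5u$ and $2m=u-O(u/\log u)$, which proves the lemma.
\end{proof}

\subsection{Conclusion}
Let $\tau=u^{-5u}$, and let $\theta\in\C^d$ have $|\theta|\le\sqrt{2d}\,\tau$. Then $\theta=\theta(\eta)$ for $\eta=\sum_{k\in I_d}\theta_ke^{-iky}/(ik)$, and $\|\eta\|\le u^{-3u}$. By the Schwarz lemma $|J_\eta-1|\le e^{Cu}\|\eta\|$, so Lemma \ref{le:flow} gives $\dTV(T_d,T_d+\theta)\le Cu^{-2u}$. The same bound follows for $T_d^\circ$, by taking a marginal and translating the Gaussian coordinates.

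Hence convolving $F:\C^d\to[0,1]$ with a smooth product kernel supported in $[-\tau,\tau]^{2d}$ changes $\E(F-F^\circ)(T_d)$ by $O(u^{-2u})$. The convolved function satisfies the hypothesis of Lemma \ref{le:error}. Thus $\varepsilon_d$ is at most the right side of \eqref{eq:cue}. The exponent there is decreasing in $u$ for large $u$, and our assumptions persist when $d$ decreases. Summing in \eqref{eq:dyadic} proves \eqref{eq:cue}.

If $d\le sd_*$ for a fixed $s>0$, then $u\to\infty$ and $u\log u\ge(1/s-o(1))\log n$. So $\dTV(T_d,G_d)\le n^{(1-1/s)/2+o(1)}$, which proves the first half of \eqref{eq:cutoff}. Since $|T_d|\le n\sqrt d$, projecting $G_d$ onto the ball of this radius gives
\[
\W_1(T_d,G_d)\le2n^{3/2}\dTV(T_d,G_d)+\E|G_d|^4/(n\sqrt d)^3 .
\]
For $s=1/5$ the right side tends to $0$.

\section{Proof of Theorem \ref{th:cue}: above the threshold}\label{sec:lower}

By monotonicity we may take $d=\lceil(1+\epsilon)d_*\rceil$. Constants may now depend on $\epsilon$, and $n$ is large. Fix $\kappa\in(0,\frac1{10})$ with
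\begin{equation}\label{eq:kappa}
\frac{1+2\kappa}{2(1+\epsilon)}<\frac12-6\kappa .
\end{equation}
We choose new parameters. Let $m$ be the smallest even integer with $m\ge(1+2\kappa)u$, and put
\begin{gather*}
k_0=\lfloor n/m\rfloor,\qquad w=\lfloor\kappa d\rfloor,\qquad\rho=1-n^{\kappa-1},\\
q=\lceil2\log n\rceil,\qquad M=\sqrt{2q},\qquad\Theta=(2Md)^m .
\end{gather*}
Then $[k_0-w,k_0+w]\subset(d/2,d]$ and $m\le M^2$. For $t\in\C^d$ define
\[
\psi_t(y)=\sum_{|k-k_0|\le w}t_ke^{-iky},\qquad\varphi_t(y)=2\operatorname{Im}\sum_{1\le k\le d/2}\frac{\rho^k}kt_ke^{-iky},
\]
and
\[
Y_t(y)=e^{iny-i\varphi_t(y)}\psi_t(y)^m,\qquad Z(t)=\int Y_t(y)\,dy .
\]
We show that each of the following holds with probability tending to $1$:
\begin{equation}\label{eq:separate}
\sup_{|v|\le n^\kappa}|Z(G_d+v)|\le\Theta n^{-1/2+3\kappa},\qquad\qquad|Z(T_d)|\ge\Theta n^{-1/2+4\kappa}.
\end{equation}
Then $|T_d-G_d|>n^\kappa$ with probability tending to $1$ in every coupling. Hence $\dTV\to1$ and $\W_1\to\infty$, which completes the proof of Theorem \ref{th:cue}.

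\subsection{The Gaussian side}
Write $G=G_d$. The fields $\varphi_G$ and $\psi_G$ are independent. With $S(y)=\sum_{|k-k_0|\le w}ke^{-iky}$, Wick's formula gives $\E[\psi_G(y)^m\overline{\psi_G(y')}^m]=m!\,S(y-y')^m$. So for every $j\in\Z$,
\[
\E|\widehat{Y_G}(j)|^2\le m!\int|S|^m\le m!\,\|S\|_\infty^{m-2}\|S\|_2^2\le m!\,d^{2m-1}\le\Theta^2/d .
\]
Thus the Sobolev norm of $Y_G$ satisfies $\E\|Y_G\|_{H^{-1}}^2\le C\Theta^2/d$. For $|v|\le n^\kappa$ we have $\|e^{-i\varphi_v}\|_{H^1}\le3n^\kappa$, $\|\psi_v\|_2\le n^\kappa$ and $\|\psi_v\|_\infty\le d$. Therefore
\[
|Z(G+v)|\le3n^\kappa\|Y_G\|_{H^{-1}}+mn^\kappa\big\|(|\psi_G|+d)^{m-1}\big\|_2 .
\]
The last norm has expectation at most $(2Md)^{m-1}\le\Theta/d$. Markov's inequality now gives the first part of \eqref{eq:separate}.

\subsection{The mean under the CUE}
Let $\mathfrak b(z)=(1-\rho z)/(\rho-z)$, which has modulus one on the unit circle, and put
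\[
U=\int\prod_{j=1}^n\mathfrak b(e^{i(x_j-y)})\,\psi_{T_d}(y)^m\,dy .
\]
Expanding the logarithm, we get
\[
\prod_j\mathfrak b(e^{i(x_j-y)})=(-1)^ne^{-i\sum_jx_j}\exp\Big(iny-2i\operatorname{Im}\sum_{k\ge1}\frac{\rho^k}kp_ke^{-iky}\Big).
\]
Since $\rho^{d/2}\le\exp(-n^{\kappa/2})$ and $|\psi_{T_d}|^m\le\exp(C\log^2n)$, it follows that $\big||U|-|Z(T_d)|\big|\le1$.

To compute $\E U$, let $\Sigma(z)=\sum_{|k-k_0|\le w}z^k$ and $a(z)=(1-\rho z)e^{s\Sigma(z)}$, with $s\in\C$. Let $P$ now be the projection onto the polynomials of degree less than $n$. By Andr\'eief's identity, $\E\prod_j\mathfrak b(e^{ix_j})e^{s\Sigma(e^{ix_j})}$ is $(-1)^n$ times the determinant of $P\frac a{z-\rho}P$. Multiply this operator on the left by $Pa^{-1}P$, which is triangular with determinant one. The analytic part of $z^la(z)/(z-\rho)$ is $(z^la(z)-\rho^la(\rho))/(z-\rho)$, so the product sends $z^l$ to
\[
P\Big[\frac{z^l-\rho^l}{z-\rho}+\rho^l\phi(z)\Big],\qquad\phi(z)=\frac{1-a(\rho)/a(z)}{z-\rho}.
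\]
Subtract $\rho^l$ times the column of index $0$ from the column of index $l\geq1$. The columns become $P\phi$ followed by monic polynomials of degrees $0,\dots,n-2$. So the determinant is $(-1)^{n-1}\hat\phi(n-1)$. With the Poisson kernel $\mathsf P_\rho(y)=(1-\rho^2)/|1-\rho e^{iy}|^2$, this reads
\[
\E\prod_j\mathfrak b(e^{ix_j})e^{s\Sigma(e^{ix_j})}=\int\mathsf P_\rho(y)e^{-iny}e^{s(\Sigma(\rho)-\Sigma(e^{iy}))}dy .
\]
Differentiate $m$ times at $s=0$. By rotation invariance the left side becomes $\E U$. On the right, dropping $\Sigma(\rho)\le d\rho^{d/2}$ costs at most $1$.

Write $\Sigma(z)^m=\sum_Nc_Nz^N$ and $\mathsf D_w(y)=\sum_{|k|\le w}e^{iky}$. As $c_N\ge0$, $|mk_0-n|\le m$ and $m$ is even,
\[
|\E U|+1\ge\sum_Nc_N\rho^{|N-n|}\ge\rho^m\sum_Nc_N\rho^{|N-mk_0|}=\rho^m\int\mathsf P_\rho\,\mathsf D_w^m\ge cn^{-\kappa}w^m .
\]
In the last step we kept only $|y|\le1/n$, where $\mathsf P_\rho\ge cn^{1-\kappa}$ and $\mathsf D_w\ge w$. Now
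\[
m\log\frac{4M}\kappa=\Big(\frac{1+2\kappa}{2(1+\epsilon)}+o(1)\Big)\log n ,
\]
so $w^m/\Theta\ge(\kappa/4M)^m\ge n^{-1/2+6\kappa}$ by \eqref{eq:kappa}. Hence
\begin{equation}\label{eq:mean}
|\E U|\ge c\,\Theta n^{-1/2+5\kappa}.
\end{equation}

\subsection{Concentration under the CUE}
We use a theorem of Pemantle and Peres \cite[Theorem 3.5]{pp}. Consider a determinantal point process with a Hermitian kernel and $n$ points on average. Let $f$ be a real function of finite configurations that changes by at most $1$ when a point is added or removed. Then
\begin{equation}\label{eq:pp}
\Pp(|f-\E f|\ge t)\le5\exp\Big(-\frac{t^2}{16(t+2n)}\Big).
\end{equation}

Define $\tilde U$ like $U$, but with $\psi_{T_d}(y)$ replaced by its nearest point in the disk of radius $Md$ about $0$. By Corollary \ref{cor:moments}(b),
\[
\E|U-\tilde U|\le(Md)^{m-2q}\,q!\,d^{2q}\le2^{-q}\Theta\le\Theta/n .
\]
The formula for $\tilde U$ makes sense for any number of points. Since $\mathfrak b(z)-1=(1-\rho)(1+z)/(\rho-z)$, we have $\|\mathfrak b-1\|_1\le Cn^{\kappa-1}\log n$. So adding or removing a point changes $\tilde U$ by at most
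\[
\Theta\left(\|\mathfrak b-1\|_1+m\|\mathsf D_w\|_1/d\right)\le\Theta n^{-1+2\kappa}.
\]
Apply \eqref{eq:pp} with $t=n^{1/2+\kappa}$ to the real and imaginary parts of $\tilde U/(\Theta n^{-1+2\kappa})$. We find that $|U-\E U|\le C\Theta n^{-1/2+3\kappa}$ with probability tending to $1$. Together with \eqref{eq:mean}, this proves the second part of \eqref{eq:separate}, and Theorem \ref{th:cue} follows.

\begin{thebibliography}{99}

\bibitem{ags} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{ahmp} J. Angst, R. Herry, D. Malicet and G. Poly, Sharp total variation rates of convergence for fluctuations of linear statistics of $\beta$-ensembles, arXiv:2403.17211.

\bibitem{cjl} K. Courteaut, K. Johansson and G. Lambert, From Berry--Esseen to super-exponential, arXiv:2204.03282.

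\bibitem{diacshah} P. Diaconis and M. Shahshahani, On the eigenvalues of random matrices, \emph{J. Appl. Probab.} 31A (1994), 49--62.

\bibitem{ds} C. D\"obler and M. Stolz, Stein's method and the multivariate CLT for traces of powers on the classical compact groups, \emph{Electron. J. Probab.} 16 (2011), 2375--2405.

\bibitem{jm} T. Jiang and S. Matsumoto, Moments of traces of circular beta-ensembles, \emph{Ann. Probab.} 43 (2015), 3279--3336.

\bibitem{j88} K. Johansson, On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations, \emph{Bull. Sci. Math.} 112 (1988), 257--304.

\bibitem{j97} K. Johansson, On random matrices from the compact classical groups, \emph{Ann. of Math.} 145 (1997), 519--545.

\bibitem{jl} K. Johansson and G. Lambert, Multivariate normal approximation for traces of random unitary matrices, \emph{Ann. Probab.} 49 (2021), 2961--3010.

\bibitem{llw} G. Lambert, M. Ledoux and C. Webb, Quantitative normal approximation of linear statistics of $\beta$-ensembles, \emph{Ann. Probab.} 47 (2019), 2619--2685.

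\bibitem{lnp} M. Ledoux, I. Nourdin and G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, \emph{Geom. Funct. Anal.} 25 (2015), 256--306.

\bibitem{li} Y. Li, Gaussian limits for traces of circular beta-ensembles, arXiv:2610.01803.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{ml} D. C. Mattis and E. H. Lieb, Exact solution of a many-fermion system and its associated boson field, \emph{J. Math. Phys.} 6 (1965), 304--312.

\bibitem{pp} R. Pemantle and Y. Peres, Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures, \emph{Combin. Probab. Comput.} 23 (2014), 140--160.

\bibitem{webb} C. Webb, Linear statistics of the circular $\beta$-ensemble, Stein's method, and circular Dyson Brownian motion, \emph{Electron. J. Probab.} 21 (2016); arXiv:1507.08670.

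\end{thebibliography}

\end{document}
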